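\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ts}{\tau_{\mathcal{S}}}

\begin{document}
\title{The Price of Variance Estimation in Blocked and Matched Pairs Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small blocks make a randomized experiment precise, but they leave little information with which to assess that precision.
Existing variance estimators for small blocks pay for this with a bias driven by differences in treatment effects between blocks.
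We determine how much of the cost is unavoidable when the design, the estimator and the confidence interval may all be chosen freely.
For bounded outcomes, we find the whole trade-off between estimation error and the length of a valid interval, up to universal constants.
The result holds for every sample size, every covariate configuration and every confidence level of at least 90\%, and the comparison includes all sequential designs.
Estimation is governed by distances to nearest neighbors, and the extra cost of inference by distances to second nearest neighbors.
For matched pairs we also find the exact asymptotic constants.
With $K$ perfectly matched pairs, the shortest valid $1-\alpha$ interval has length asymptotic to $4\{\log(1/\alpha)/(3K)\}^{3/4}$ when $\alpha\to0$ and $\log(1/\alpha)/K\to0$, while no analysis of the usual paired design beats the square root rate.
\end{abstract}

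\section{Introduction}

An experiment has to deliver both an estimate and a statement of its error, and these goals have been known to conflict since the dispute between Fisher (1935) and Student (1938) over balanced field layouts.
The conflict is clearest in blocked experiments.
Finer blocks of similar units give a more precise estimate of the average treatment effect.
But a block with a single treated unit says nothing about how treated outcomes vary inside that block, and this variation drives the error.

The potential outcomes literature has responded in two ways.
One is to coarsen the design until every block has two treated and two control units (Athey and Imbens, 2017).
The other is to keep the small blocks and estimate the variance by comparing blocks with each other.
Imai (2008) analyzed this approach for pairs, and Fogarty (2018) and Pashley and Miratrix (2021) extended it to blocks of varying size.
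The first response increases the true error, and the second increases the reported error.
This leaves a basic question open: how much must be lost, if the design and the analysis are both chosen as well as possible?

The question matters most when units come in natural groups, such as siblings, classrooms within a school, or schools within a district.
Units in a group may be very similar while treatment effects differ widely between groups.
The bias of a small block variance estimator can then be far larger than the variance it estimates.

We answer the question for bounded outcomes and arbitrary configurations of units.
We require an interval to cover the sample average treatment effect for every table of potential outcomes, and we judge its length on the tables in which similar units have similar outcomes.
With $n$ units and $L=\log(1/\alpha)$, the best possible length, when it is less than one, has order
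\[
\frac{L+L^{1/2}\|\delta\|_2+L^{3/4}\|\gamma\|_4}{n}.
\]
Here $\delta$ and $\gamma$ list each unit's distance to its first and second nearest neighbor.
The second term is the error of estimation, and the third is the price of having to assess that error.
We also find how much longer the interval must be if the mean squared error of the point estimate is capped at any given level.
In general, no design is optimal for both purposes.

The designs that attain these limits use blocks of two or three units, and give all units the same treatment in a few randomly chosen blocks.
We call this auditing a block.
The device is not new.
Gadbury et al.\ (2004) used pairs with a common treatment to bound effect heterogeneity, and Fuller (1970) and Fuller et al.\ (2017) modified one-per-stratum surveys so that their variance can be estimated.
Our contributions are lower bounds that hold for all designs and intervals, and audit probabilities and intervals that match them.

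Section~\ref{sec:setup} gives our notation and the criterion for comparing designs.
Section~\ref{sec:var} presents the audited designs and their finite sample properties.
Section~\ref{sec:limits} contains the main results, Theorems~\ref{thm:main} and~\ref{thm:exact}, which show that these designs are optimal.
Section~\ref{sec:example} gives a numerical example.
All proofs are in the Supplementary Material that follows the references.

\section{Setup and notation}\label{sec:setup}

There are $n\ge3$ units and no interference.
Unit $i$ has fixed potential outcomes $Y_i(t),Y_i(c)\in[0,1]$, and $Y$ denotes the table of all $2n$ values.
With $\tau_i=Y_i(t)-Y_i(c)$, the estimand is the sample average treatment effect $\ts=n^{-1}\sum_i\tau_i$.

A \emph{design} assigns the units one at a time until all are assigned, and sees $Y_i(z)$ when it assigns unit $i$ to arm $z$.
Each choice of unit and arm may depend on a random seed and on all outcomes seen so far.
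This includes blocking, rerandomization, deterministic assignment and outcome-adaptive assignment.
The data are the seed, the assignments and the observed outcomes.
A \emph{strategy} is a design together with an estimator $\widehat\tau$ and a closed interval $I$ computed from the data.
Intervals are always intersected with $[-1,1]$.

Fix $0<\alpha\le0.1$ and put $L=\log(1/\alpha)$.
A strategy, or its interval, is \emph{honest} if
\[
\PP_Y(\ts\in I)\ge1-\alpha\qquad\text{for every }Y\in[0,1]^{n\times2}.
\]
Similarly, an estimator is unbiased if $\EE_Y\widehat\tau=\ts$ for every such $Y$.

We describe what the covariates suggest about the units by two pseudometrics $\eta\le\rho\le1$ on $\{1,\dots,n\}$.
Let $\F$ be the set of tables such that, for all $i,j$ and $z\in\{t,c\}$,
\[
|Y_i(z)-Y_j(z)|\le\rho(i,j)\qquad\text{and}\qquad|\tau_i-\tau_j|\le2\eta(i,j).
\]
Thus $\rho$ measures the quality of a match and $\eta$ measures effect heterogeneity.
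If $\eta=\rho$ the second condition is redundant, and if $\eta=0$ effects are constant.
Coverage is never allowed to depend on $Y$ belonging to $\F$.

For $u\in[0,\infty]$, the quantity we wish to find is
\[
\ell^*(u)=\inf\Big\{\sup_{Y\in\F}\EE_Y|I|\;:\;\text{honest strategies with }\sup_{Y\in\F}\EE_Y(\widehat\tau-\ts)^2\le\frac{u}{n^2}\Big\}.
\]
It is the shortest honest length that is compatible with a given precision.
The value $\ell^*(\infty)$ is the shortest honest length overall.

Let $\delta_i$ be the smallest of the numbers $\rho(i,j)$, $j\ne i$.
Let $\gamma_i$ be the second smallest of the numbers $\eta(i,j)$, $j\ne i$, counting ties separately.
Put $\psi_u(x)=\min\{x^2,Lx^4/u\}$, with $\psi_0(x)=x^2$ and $\psi_\infty=0$, and define
\[
D=\sum_i\delta_i^2,\qquad Q=\sum_i\gamma_i^4,\qquad H(u)=\sum_i\psi_u(\gamma_i).
\]
We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if also $b\lesssim a$.
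These constants do not depend on $n$, $\alpha$, $\rho$, $\eta$ or $u$.

\section{Variance estimation with audited blocks}\label{sec:var}

We begin with pairs, where the construction is short and the constants are small, and then treat general configurations.

\subsection{Experiments with matched pairs}\label{sec:pairs}

Suppose there are $K$ pairs, and that we expect the two members of a pair to differ by at most $\sigma$ under each arm.
Choose $\lambda>0$ and put
\[
\phi=e^\lambda-1-\lambda,\qquad\varepsilon=\phi e^{\lambda/2},\qquad p=1-\varepsilon/2,
\]
where $\lambda$ is small enough that $\varepsilon\le1$.
Independently for each pair, audit it with probability $\varepsilon$, and let a fair coin choose the common arm.
Otherwise split the pair, and let a fair coin choose the treated member.

For a split pair, let $X_k$ be the treated outcome minus the control outcome.
For an audited pair with mean outcome $\bar Y_k^{obs}$, let $X_k=\bar Y_k^{obs}-1/2$ under treatment and $X_k=1/2-\bar Y_k^{obs}$ under control.
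Let $\Delta_k$ be the difference between the two outcomes of an audited pair.
We use $\widehat\tau_{(AP)}=\sum_kX_k/(pK)$.

\medskip\noindent\textbf{Audited Pairs Interval:}
\begin{equation}\label{eq:ap}
\widehat\tau_{(AP)}\pm\frac{1}{\lambda pK}\Big[\log\frac2\alpha+K\phi\Big(\sigma^2+\frac\varepsilon4\Big)-\sum_{k\text{ audited}}\log\big\{1-(\Delta_k^2-\sigma^2)_+\big\}\Big].
\end{equation}
We take $-\log0=\infty$.
The last sum vanishes when the pairs are as good as expected, and it widens the interval when the audits show that they are not.

\begin{theorem}\label{thm:pairs}
For every $Y$, the estimator $\widehat\tau_{(AP)}$ is unbiased and the interval~\eqref{eq:ap} covers $\ts$ with probability at least $1-\alpha$.
If all within-pair differences are at most $\sigma$ under each arm, then $\var(\widehat\tau_{(AP)})\le(\sigma^2+\varepsilon/4)/(p^2K)$.
\end{theorem}

\subsection{Experiments with blocks of varying size}\label{sec:general}

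In general we first form small blocks, and then collect blocks with similar effects into groups.
Let $d_k$ be the $\rho$-diameter of block $k$.
For a group $G$ with at least two blocks, put
\[
s_G=2\diam_\eta(G)+2\max_{k\in G}d_k.
\]
On $\F$, this number bounds the difference between any two block effect estimates in $G$.

\begin{lemma}\label{lem:blocks}
The units can be divided into blocks of size two or three, and the blocks into groups, with the following properties.
Each group is either a lone triple, or has between two and seven blocks of which at most one is a triple.
Moreover $\sum_kd_k^2\le2D$, and $\sum_G\psi_u(s_G)\lesssim D+H(u)$ for every $u\ge0$, where the sum omits the lone triples.
\end{lemma}

The construction uses only nearest neighbors and greedy matching, in the spirit of threshold blocking (Higgins et al., 2016).
See Supplementary Material~\ref{app:blocks}.

Fix $u\in[0,\infty)$.
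Call a group \emph{eligible} if it has at least two blocks and $0<Ls_G^2<u$.
Put
\[
T=\frac1u\sum_{G\text{ eligible}}s_G^4,\qquad\varepsilon_G=\min\Big\{\frac12,\frac{s_G^2}{T}\Big\}\quad\text{for eligible }G.
\]
Set $\varepsilon_G=0$ for the other groups, and $T=0$ if no group is eligible.

Groups are randomized independently.
Suppose $G$ has $K_G$ blocks and $n_G$ units, and that block $k$ has $n_k$ units.
An ineligible group has no audit.
In an eligible group at most one block is audited, and for each arm $z$, block $k$ is audited under $z$ with probability
\[
\pi_k=\varepsilon_G\,\frac{n_G-n_k}{2(K_G-1)n_G}.
\]
The total probability of an audit is $\varepsilon_G$.
Each remaining block independently receives a uniformly random assignment among those that use both arms.
In particular, a triple is equally likely to have one or two treated units.

Let $\widehat\tau_k$ be the difference in means in an unaudited block $k$.
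Let $\widehat\tau_G$ be the average of these estimates over the unaudited blocks of $G$, weighted by block size.
Our estimator is
\[
\widehat\tau_{(AB)}=\sum_G\frac{n_G}{n}\widehat\tau_G.
\]
The form of $\pi_k$ is the device of Midzuno (1952) for making a ratio estimator unbiased.

To estimate the variance, let $\widehat R_G$ be the range of the available $\widehat\tau_k$ in $G$.
In an eligible group, let $A_G=\min(\widehat w,s_G)^2/\pi_k$ if block $k$ is audited and its outcomes have range $\widehat w$, and let $A_G=0$ if there is no audit.
In an ineligible group with at least two blocks, let $A_G=s_G^2$.

\medskip\noindent\textbf{Audited Block Variance Estimator:}
\begin{equation}\label{eq:var}
\widehat\sigma^2_{(AB)}=\frac1{n^2}\sum_GV_G,\qquad V_G=8n_G^2\big\{A_G+\varepsilon_Gs_G^2+36(\widehat R_G-s_G)_+^2\big\}.
\end{equation}
For a lone triple, $V_G$ is instead $54$ times the squared difference between the two outcomes observed under the same arm.

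Audits measure the variation within blocks up to the scale $s_G$.
Comparisons between blocks are used only above that scale, so the anticipated effect heterogeneity does not inflate them.
Let $M$ be the largest value that any $V_G$ can take over all possible data.
It is known before the experiment.
With $L'=\log(3/\alpha)$, our interval is
\begin{equation}\label{eq:ab}
\widehat\tau_{(AB)}\pm\Big\{\sqrt{2L'\widehat\sigma^2_{(AB)}}+\frac{(2\sqrt M+10)L'}{n}\Big\}.
\end{equation}

\subsection{Finite sample performance of the estimators}

\begin{theorem}\label{thm:upper}
For every $Y$, the estimator $\widehat\tau_{(AB)}$ is unbiased, $\EE\widehat\sigma^2_{(AB)}\ge\var(\widehat\tau_{(AB)})$, and the interval~\eqref{eq:ab} covers $\ts$ with probability at least $1-\alpha$.
For $Y\in\F$,
\[
\var(\widehat\tau_{(AB)})\lesssim\frac{D+u}{n^2}\qquad\text{and}\qquad\EE|I|\lesssim\frac{L+\sqrt{L\{D+u+H(u)\}}}{n}.
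\]
\end{theorem}

The proof is in Supplementary Material~\ref{app:upper}.
The parameter $u$ is the variance spent on audits, and $H(u)$ is the variance that those audits cannot rule out.

\begin{remark}
The numerical constants in~\eqref{eq:var} are large, and we have not tried to reduce them.
This construction serves to establish the optimal order in every configuration.
For pairs one should use~\eqref{eq:ap}.
\end{remark}

\section{Limits over all designs}\label{sec:limits}

We now show that no other design or analysis does better.
We first give the order of $\ell^*(u)$ in general, and then its exact asymptotic value for pairs.

\medskip\noindent\textbf{Related work}\\
For a fixed small block design, Abadie and Imbens (2008) and Bai et al.\ (2022) estimate the variance by comparing neighboring pairs.
Bai et al.\ (2026) study a class of such estimators in the finite sample and identify the one with minimax bias in that class.
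Sandoval et al.\ (2026) and Freidling (2026) give finite sample intervals for bounded outcomes under standard designs.
Hull (2026) and Sudijono et al.\ (2026) optimize over designs and estimators for point estimation.
Kallus (2018) relates pair matching to Lipschitz outcomes.
To our knowledge, none of this work bounds the length of an honest interval over all designs in terms of the available matches.

Requiring coverage on a large class and measuring length on a smaller one is standard in nonparametric statistics (Li, 1989; Low, 1997), and our lower bounds use the mixture arguments of that literature.
Armstrong and Koles\'ar (2021) find optimal intervals for treatment effects under Lipschitz conditions.
They condition on the assignment and require coverage only within the Lipschitz class.

\subsection{Arbitrary configurations of units}

\begin{theorem}[The trade-off between precision and inference]\label{thm:main}
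There is a universal constant $C_0$ such that, for all $n\ge3$, $0<\alpha\le0.1$, $\eta\le\rho\le1$ and $u\in[C_0D,\infty]$,
\begin{equation}\label{eq:main}
\ell^*(u)\asymp\min\Big\{1,\ \frac{L+\sqrt{LD}+L^{3/4}Q^{1/4}+\sqrt{LH(u)}}{n}\Big\}.
\end{equation}
The upper bound is attained by the nonsequential, unbiased strategy of Section~\ref{sec:general}.
The lower bound holds for every $u\ge0$.
Under any design, every unbiased estimator has $\sup_{Y\in\F}\EE_Y(\widehat\tau-\ts)^2\ge D/n^2$.
\end{theorem}

See Supplementary Material~\ref{app:main} for the proof.
By the last statement, the range $u\ge C_0D$ covers every precision that an unbiased estimator can reach, up to a constant.

Each term in~\eqref{eq:main} has a separate source.
The first allows for a few unusual outcomes that were never observed.
The second is the error from imperfect matches.
The third is the unavoidable price of variance estimation.
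The fourth is the further price of insisting on a precise point estimate, and it is absorbed by the third once $u\ge\sqrt{LQ}$.

If $\sum_i\gamma_i^2\lesssim D$, then $H(u)\lesssim D$ and $\sqrt{LQ}\le L+Q\lesssim L+D$, so the last two terms can be dropped.
Thus there is no trade-off, in order of magnitude, when each unit has two good matches.
Three similar units suffice, although the usual recommendation asks for four.

Natural groups show what happens otherwise.
Suppose the units fall into two or more natural blocks, each of size at least two.
For $0\le\sigma\le h\le1$, let $\rho=\eta=\sigma$ between distinct units of a block, and let $\rho=1$ and $\eta=h$ across blocks.

\begin{corollary}\label{cor:natural}
If $K_2$ of the natural blocks have exactly two units, then
\[
\ell^*(\infty)\asymp\min\Big\{1,\ \frac Ln+\sigma\sqrt{\frac Ln}+h\,\frac{L^{3/4}K_2^{1/4}}{n}\Big\}.
\]
If all natural blocks are pairs and the design always splits them, then every honest interval has $\sup_{Y\in\F}\EE_Y|I|\gtrsim\min\{1,h\sqrt{L/n}\}$.
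\end{corollary}

The heterogeneity bias found by Imai (2008) and Pashley and Miratrix (2021) contributes a length of order $h\sqrt{L/n}$.
The corollary shows that no analysis of a paired experiment can remove this term, and that a change of design reduces it to $h(L/n)^{3/4}$.

\begin{remark}
Take perfect pairs, with $\sigma=0$, $h=1$ and $L\le n$.
Then $H(u)=n\min\{1,L/u\}$.
By Theorem~\ref{thm:main}, if an honest strategy has worst-case root mean squared error at most $r$ on $\F$, where $r\ge\sqrt L/n$, then its worst-case length $\ell$ satisfies
\[
r\,\ell\gtrsim Ln^{-3/2}.
\]
Making the true error small therefore forces the reported error to be large.
\end{remark}

\subsection{Exact constants for matched pairs}

Take $K$ natural pairs with $h=1$.
Then $\F$ consists of all tables whose within-pair differences are at most $\sigma$ under each arm.
We let $\sigma^2=\omega\sqrt{L/K}$ for a fixed $\omega\ge0$.
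This is the scale on which match quality and the price of variance estimation are comparable.
The usual paired design and estimator have worst-case mean squared error $\sigma^2/K=\omega L^{1/2}K^{-3/2}$.
Define
\[
\kappa(x)=\frac{1+4x(x+\omega)}{\sqrt{2x}},\qquad x_*=\frac{\sqrt{\omega^2+3}-\omega}{6},
\]
so that $x_*$ minimizes $\kappa$.

\begin{theorem}[The exact trade-off for pairs]\label{thm:exact}
Let $K\to\infty$ and $\alpha\to0$ with $L/K\to0$.
Fix $\omega\in[0,\infty)$ and $b\in(0,\infty]$, and let $u/n^2=(\omega+b)L^{1/2}K^{-3/2}$.
Then
\[
\ell^*(u)=\{1+o(1)\}\,\kappa\big(\min\{b,x_*\}\big)\Big(\frac LK\Big)^{3/4}.
\]
This length is attained by the interval~\eqref{eq:ap} with $K\varepsilon\sim4\min\{b,x_*\}\sqrt{LK}$.
\end{theorem}

The proof is in Supplementary Material~\ref{app:exact}.
For perfect pairs with no constraint on precision, the theorem gives
\[
\ell^*(\infty)\sim4\Big(\frac{L}{3K}\Big)^{3/4},
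\]
attained by auditing about $2\sqrt{LK/3}$ pairs.
As $\omega\to\infty$ we have $\kappa(x_*)\sim2\sqrt{2\omega}$.
This corresponds to the length $2\sigma\sqrt{2L/K}$ of a normal interval with known variance $\sigma^2/K$ at small $\alpha$.

\section{Numerical example}\label{sec:example}

Table~\ref{tab} evaluates the formulas of Section~\ref{sec:pairs} for $\alpha=0.05$ and pairs whose members differ by at most $\sigma=0.1$.
The entries for the audited design hold whatever the effects are.
For comparison, suppose the pair effects have standard deviation $0.5$.
The usual matched pairs variance estimator then has bias $0.25/K$ (Imai, 2008), and we report the half-length $1.96\sqrt{0.25/K}$ that this bias alone produces.

\begin{table}[h]
\centering
\begin{tabular}{r|cc|cccc}
 & \multicolumn{2}{c|}{Usual paired design} & \multicolumn{4}{c}{Audited pairs}\\
$K$ & RMSE bound & Half-length & $\lambda$ & $K\varepsilon$ & RMSE bound & Half-length\\
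\hline
100 & 0.0100 & 0.0980 & 0.50 & 19 & 0.0266 & 0.1006\\
1{,}000 & 0.0032 & 0.0310 & 0.30 & 58 & 0.0051 & 0.0169\\
10{,}000 & 0.0010 & 0.0098 & 0.17 & 167 & 0.0012 & 0.0035
\end{tabular}
\caption{Root mean squared error (RMSE) bounds and half-lengths of 95\% intervals.}
\label{tab}
\end{table}

With 100 pairs, auditing does not shorten the interval.
With 1{,}000 pairs it nearly halves it, even though~\eqref{eq:ap} has guaranteed coverage and the usual interval relies on a normal approximation.
In every row the error bound for the point estimate increases.

\section{Discussion}

The cost of small blocks depends on the goal of the experiment and on how the units are arranged.
Where units have two good matches, precise estimation and short honest intervals are compatible.
Where they have only one, the two goals compete.
Theorem~\ref{thm:main} gives the rate of exchange in every configuration, and Theorem~\ref{thm:exact} gives it exactly for pairs.
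Reacting to outcomes during the experiment does not improve on either result.

These results have limits.
We assume two arms, a known outcome range, and freedom to vary the number treated.
The length guarantees use $\rho$ and $\eta$ as inputs, although coverage does not depend on their being correct.
When all matches are poor, Theorem~\ref{thm:main} returns the usual square root rate and does not distinguish among standard designs.
The exact constants require $\alpha\to0$.
Exact constants at a fixed level, and the corresponding trade-off with several arms or a treatment budget, remain open.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A. and Imbens, G. W. (2008). Estimation of the conditional variance in paired experiments. \emph{Annales d'\'Economie et de Statistique}, 91/92:175--187.

Armstrong, T. B. and Koles\'ar, M. (2021). Finite-sample optimal estimation and inference on average treatment effects under unconfoundedness. \emph{Econometrica}, 89:1141--1177.

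Athey, S. and Imbens, G. W. (2017). The econometrics of randomized experiments. \emph{Handbook of Economic Field Experiments}, 1:73--140.

Bai, Y., Huang, X., Romano, J. P., Shaikh, A. M., and Tabord-Meehan, M. (2026). Graph-Laplacian variance estimators for finely stratified experiments. arXiv:2608.10177.

Bai, Y., Romano, J. P., and Shaikh, A. M. (2022). Inference in experiments with matched pairs. \emph{J. Amer. Statist. Assoc.}, 117:1726--1737.

Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.

Fogarty, C. B. (2018). On mitigating the analytical limitations of finely stratified experiments. \emph{J. Roy. Statist. Soc. Ser. B}, 80:1035--1056.

Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.

Fuller, W. A. (1970). Sampling with random stratum boundaries. \emph{J. Roy. Statist. Soc. Ser. B}, 32:209--226.

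Fuller, W. A., Berg, E., and Zhang, X. (2017). Survey designs with small stratum sample sizes. \emph{Proceedings of the Joint Statistical Meetings}.

Gadbury, G. L., Iyer, H. K., and Albert, J. M. (2004). Individual treatment effects in randomized trials with binary outcomes. \emph{J. Statist. Plann. Inference}, 121:163--174.

Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite populations. I. \emph{Ann. Math. Statist.}, 36:1707--1722.

Higgins, M. J., S\"avje, F., and Sekhon, J. S. (2016). Improving massive experiments with threshold blocking. \emph{Proc. Natl. Acad. Sci.}, 113:7369--7376.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Imai, K. (2008). Variance identification and efficiency analysis in randomized experiments under the matched-pair design. \emph{Stat. Med.}, 27:4857--4873.

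Kaas, R. and Buhrman, J. M. (1980). Mean, median and mode in binomial distributions. \emph{Statistica Neerlandica}, 34:13--18.

Kallus, N. (2018). Optimal a priori balance in the design of controlled experiments. \emph{J. Roy. Statist. Soc. Ser. B}, 80:85--112.

Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

Li, K.-C. (1989). Honest confidence regions for nonparametric regression. \emph{Ann. Statist.}, 17:1001--1008.

Low, M. G. (1997). On nonparametric confidence intervals. \emph{Ann. Statist.}, 25:2547--2554.

Midzuno, H. (1952). On the sampling system with probability proportionate to sum of sizes. \emph{Ann. Inst. Statist. Math.}, 3:99--107.

Pashley, N. E. and Miratrix, L. W. (2021). Insights on variance estimation for blocked and matched pairs designs. \emph{J. Educ. Behav. Stat.}, 46:271--296. arXiv:1710.10342.

Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I., and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.

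Shevtsova, I. G. (2010). An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Doklady Mathematics}, 82:862--864.

Student (1938). Comparison between balanced and random arrangements of field plots. \emph{Biometrika}, 29:363--378.

Sudijono, T., Dobriban, E., and Tchetgen Tchetgen, E. (2026). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

\endgroup

\appendix
\bigskip
\begin{center}{\bf\Large Supplementary Material}\end{center}

We first derive the properties of the two audited designs.
We then prove the general lower bound, and finally the exact result for pairs.
Throughout, $\tau_k$ and $\tau_G$ denote the average effects in block $k$ and group $G$.

\section{Proof of Theorem~\ref{thm:pairs} (Audited pairs)}

Fix a pair $k$.
For each arm $z$, let $\mu_z+1/2$ be the mean of its two potential outcomes, and let $\Delta(z)$ be their difference.
Put $a=\{\Delta(t)+\Delta(c)\}/2$ and $w=\{\Delta(t)^2+\Delta(c)^2\}/2$, so that $a^2\le w$ and $\tau_k=\mu_t-\mu_c$.

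The variable $X_k$ equals $\tau_k+a$ or $\tau_k-a$ with probability $(1-\varepsilon)/2$ each.
It equals $\mu_t$ or $-\mu_c$ with probability $\varepsilon/2$ each.
Hence $e_k=X_k-p\tau_k$ has mean zero.
Since $1-\varepsilon\le p^2$ and $|\mu_z|\le1/2$,
\[
\EE e_k^2=(1-\varepsilon)(\tau_k^2+a^2)+\frac\varepsilon2(\mu_t^2+\mu_c^2)-p^2\tau_k^2\le w+\frac\varepsilon4.
\]
As $\sum_ke_k=pK(\widehat\tau_{(AP)}-\ts)$, this gives unbiasedness and the variance bound.

For a split pair, $|e_k|\le|a|+|\tau_k|=\max|\tau_k\pm a|\le1$.
For an audited pair, $e_k$ is, up to sign, a convex combination of $\mu_t$ and $\mu_c$, so $|e_k|\le1/2$.
Let $P_k=(\Delta_k^2-\sigma^2)_+$ for an audited pair and $P_k=0$ otherwise.
Then $P_k\in[0,1]$ and $\EE P_k\ge\varepsilon(w-\sigma^2)$.
We have $e^{\lambda x}\le1+\lambda x+\phi x^2$ for $|x|\le1$, and $\varepsilon e^{-\lambda/2}=\phi$.
Therefore, for either sign,
\[
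\EE\big[e^{\pm\lambda e_k}(1-P_k)\big]\le1+\phi\Big(w+\frac\varepsilon4\Big)-e^{-\lambda/2}\EE P_k\le1+\phi\Big(\sigma^2+\frac\varepsilon4\Big).
\]
Multiply over the independent pairs and apply Markov's inequality for each sign.
With probability at least $1-\alpha$,
\[
\lambda\Big|\sum_ke_k\Big|+\sum_k\log(1-P_k)\le\log\frac2\alpha+K\phi\Big(\sigma^2+\frac\varepsilon4\Big).
\]
This is the event that~\eqref{eq:ap} covers $\ts$. \qed

\section{Creation and performance of the audited block design}

\subsection{Proof of Lemma~\ref{lem:blocks} (Forming blocks and groups)}\label{app:blocks}

\emph{Blocks.}
Let $\nu(i)$ be a $\rho$-nearest neighbor of $i$.
Take a maximal matching in the graph with edges $\{i,\nu(i)\}$.
By maximality, $\nu(i)$ is matched whenever $i$ is not.
For each matched unit $j$, form pairs from the unmatched units with $\nu(i)=j$ until at most one is left over.

Now consider a matching edge $\{j,j'\}$.
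If its endpoints have at most one leftover unit between them, make one block from the edge and that unit, if any.
If they have two, say $\nu(i)=j$ and $\nu(i')=j'$, make the blocks $\{i,j\}$ and $\{i',j'\}$.

In every block, any two units are joined by a path of one or two edges $\{i,\nu(i)\}$, indexed by distinct members $i$ of that block.
Hence $d_k^2\le2\sum_{i\in k}\delta_i^2$, and $\sum_kd_k^2\le2D$.

\emph{Groups.}
For each block $k$ of size two, let $j(k)$ be a unit outside the block at the smallest $\eta$-distance from it, and call this distance $r_k$.
For $i\in k$, one of the two $\eta$-nearest neighbors of $i$ lies outside $k$, so $r_k\le\gamma_i$.
Put $r_k=0$ for triples.

Join each pair $k$ to the block containing $j(k)$, and take a maximal matching in this graph of blocks.
For every unmatched pair $k$, the unit $j(k)$ lies in a matched block.
Form groups of two from the unmatched pairs with the same $j(k)$, until at most one is left for each unit.
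Each matching edge forms a group together with the leftover pairs that point to its units.
Unmatched triples stay alone.

A matching edge contains at least one pair, and so at most five units.
Its group therefore has at most seven blocks, and at most one triple.

For a group with at least two blocks, the triangle inequality and $\eta\le\rho$ give $\diam_\eta(G)\le\sum_{k\in G}(d_k+r_k)$.
Hence $s_G\lesssim\max_{k\in G}\max(d_k,r_k)$.
The function $\psi_u$ is nondecreasing, with $\psi_u(x)\le x^2$ and $\psi_u(Cx)\le C^4\psi_u(x)$ for $C\ge1$.
Thus $\psi_u(s_G)\lesssim\sum_{k\in G}\{d_k^2+\psi_u(r_k)\}$.
Summing over groups finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper} (Bias, coverage and length)}\label{app:upper}

\emph{Unbiasedness.}
Given that block $k$ is not audited, $\widehat\tau_k$ has mean $\tau_k$.
So $\widehat\tau_G$ has mean $\tau_G$ given that $G$ has no audit.
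Given an audit, its mean is
\[
\sum_{k\in G}\frac{n_G-n_k}{(K_G-1)n_G}\cdot\frac{\sum_{l\in G,\,l\ne k}n_l\tau_l}{n_G-n_k}=\tau_G.
\]
The variables $e_G=n_G(\widehat\tau_G-\tau_G)$ are therefore independent with mean zero, and they sum to $n(\widehat\tau_{(AB)}-\ts)$.

\emph{The variance estimator is conservative.}
Let $w_k(z)$ be the range of $Y_i(z)$ in block $k$.
Put $w_k=\max_zw_k(z)$ and $w_G=\max_{k\in G}w_k$.
The mean of $m$ of the $n_k$ values differs from the block mean by at most $(1-m/n_k)w_k$.
Adding over the two arms gives $|\widehat\tau_k-\tau_k|\le w_k$.

For a lone triple, $\EE e_G^2\le9w_G^2$.
The observed same-arm difference equals $w_G$ in absolute value with probability at least $1/6$, so $\EE V_G\ge\EE e_G^2$.

For any other group, let $R_G$ be the largest possible value of $|\widehat\tau_k-\widehat\tau_l|$ over distinct blocks of $G$ and their assignments.
Any two possible block estimates, even from the same block, then differ by at most $2R_G$.
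Both $\widehat\tau_G$ and $\tau_G$ are convex combinations of possible block estimates, so $|\widehat\tau_G-\tau_G|\le2R_G$.
Without an audit we also have $|\widehat\tau_G-\tau_G|\le w_G$.
Writing $x_G=(R_G-s_G)_+$ and using $R_G\le s_G+x_G$ and $\varepsilon_G\le1/2$, we get
\begin{equation}\label{eq:groupvar}
\frac{\EE e_G^2}{n_G^2}\le\min(w_G,2R_G)^2+4\varepsilon_GR_G^2\le8\min(w_G,s_G)^2+8\varepsilon_Gs_G^2+12x_G^2.
\end{equation}

In an eligible group,
\begin{equation}\label{eq:EA}
\EE A_G=\sum_{k\in G}\sum_z\min\{w_k(z),s_G\}^2.
\end{equation}
Thus $\EE A_G\ge\min(w_G,s_G)^2$ in both eligible and ineligible groups.
The group contains at most one triple, so $\widehat R_G=R_G$ with probability at least $\frac12\cdot\frac12\cdot\frac16$.
Hence $\EE(\widehat R_G-s_G)_+^2\ge x_G^2/24$.
Comparing~\eqref{eq:var} with~\eqref{eq:groupvar} gives $\EE V_G\ge\EE e_G^2$.

\emph{Coverage.}
Let $V=\sum_GV_G$ and $\mu=\EE V$.
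We have $|e_G|\le2n_G\le30$, and the total variance is at most $\mu$.
Bernstein's inequality (Boucheron et al., 2013, Theorem 2.10) gives
\[
\Big|\sum_Ge_G\Big|\le\sqrt{2\mu L'}+10L'
\]
with probability at least $1-2\alpha/3$.

Since $0\le V_G\le M$ and $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\EE e^{-\theta(V-\mu)}\le e^{\theta^2M\mu/2}$ for $\theta\ge0$.
So $V\ge\mu-\sqrt{2M\mu L'}$ with probability at least $1-\alpha/3$.
This implies $\sqrt\mu\le\sqrt V+\sqrt{2ML'}$.
On the intersection of the two events, \eqref{eq:ab} covers $\ts$.

\emph{Performance on $\F$.}
Here $w_k\le d_k$, and so $R_G\le s_G$.
Also $\sum_G\varepsilon_Gs_G^2\le u$ by the definition of $T$.
The bound for lone triples and~\eqref{eq:groupvar} give $\sum_G\EE e_G^2\lesssim D+u$.

An ineligible group with at least two blocks has $A_G=\psi_u(s_G)$.
By~\eqref{eq:EA} and Lemma~\ref{lem:blocks}, it follows that $\mu\lesssim D+u+H(u)$.

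In an eligible group, $\pi_k\ge\varepsilon_G/30$, so $A_G\le30\max(2s_G^2,T)$.
As $s_G\le4$ and $\widehat R_G\le2$, we get $M\lesssim1+T$.
Finally,
\[
LT=\sum_{G\text{ eligible}}\psi_u(s_G)\lesssim D+H(u).
\]
The bound on $\EE|I|$ follows from these estimates, $L'\le2L$ and $\EE\sqrt V\le\sqrt\mu$. \qed

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:natural}}\label{app:main}

Fix an honest strategy, and write $\ell=\sup_{Y\in\F}\EE_Y|I|$.
We bound $\ell$ below by each term of~\eqref{eq:main} in turn.

\subsection{Two tools}

We place finitely supported priors on $Y$.
Given the seed, a particular sequence of assignments and outcomes arises from exactly those tables that agree with it in the observed entries.
This has two consequences, even for a sequential design.
The posterior is the prior conditioned on the observed entries.
The likelihood ratio of two priors is the ratio of the probabilities that they give to those entries.

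Let $\PP_0$ and $\PP_1$ be the joint laws of the table and the data under two priors, which may coincide.
Let $E$ be an event determined by the data.
Suppose that, for $\PP_0$-almost all data in $E$, the likelihood ratio of $\PP_1$ to $\PP_0$ is at least $r$ and $\PP_1(\ts\notin I\mid\text{data})\ge\beta$.
Honesty gives $\PP_1(\ts\notin I)\le\alpha$, and hence
\begin{equation}\label{eq:change}
\PP_0(E)\le\frac{\alpha}{r\beta}.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $S$ be a sum of independent variables, each with range at most $2$, and suppose $v=\var(S)\ge1600L$.
Then $S$ falls outside any given interval of length at most $\sqrt{Lv}/8$ with probability at least $\sqrt\alpha$.
\end{lemma}

\begin{proof}
Let $m=\lfloor L/2\rfloor$, so that $m\ge1$ and $m\ge L/4$.
Each summand has variance at most $1$.
We can therefore divide the summands greedily into $m$ sets, each with variance at least $v/(2m)\ge1600$.

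The Berry--Esseen inequality for independent summands holds with constant $1$ (Shevtsova, 2010).
It shows that the standardized sum over each set is within $2/40$ of the standard normal law in Kolmogorov distance.
Each such sum thus exceeds its mean by more than a fifth of its standard deviation with probability at least $1-\Phi(0.2)-0.05>e^{-1}$.
By independence,
\[
\PP\Big(S-\EE S>\tfrac15\sqrt{mv/2}\Big)\ge e^{-m}\ge\sqrt\alpha.
\]
The same holds for the lower tail.
Since $\frac15\sqrt{mv/2}>\sqrt{Lv}/16$, the interval misses one of these tails entirely.
\end{proof}

\subsection{The term $L$ (Unobserved outliers)}

Under $\PP_0$, let every entry of $Y$ be $1/2$.
This table is in $\F$.
Under $\PP_1$, independently change each $Y_i(t)$ to $1$ and each $Y_i(c)$ to $0$ with probability $q=1-e^{-L/(2n)}$.
For data generated by $\PP_0$, the likelihood ratio is $(1-q)^n=\sqrt\alpha$, and the $\PP_1$-posterior of $2n\ts$ is $\mathrm{Bin}(n,q)$.

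Let $X$ have this binomial law, independently of the data.
Honesty gives
\[
\PP_0\{X/(2n)\notin I\}\le\sqrt\alpha\qquad\text{and}\qquad\PP_0(0\notin I)\le\alpha.
\]
We have $\PP(X\ge1)=1-\sqrt\alpha\ge1/2$, and a binomial median is at least $\lfloor nq\rfloor$ (Kaas and Buhrman, 1980).
So $\PP(X\ge nq/2)\ge1/2$.
It follows that $|I|\ge q/4$ with probability at least $1/2-\sqrt\alpha-\alpha>0.08$.
Therefore
\begin{equation}\label{eq:floor}
\ell\gtrsim\min\{1,L/n\}.
\end{equation}

The remaining terms have the form $\min\{1,\sqrt{LW}/n\}$, with $W$ equal to $D$, $\sqrt{LQ}$ or $H(u)$.
By~\eqref{eq:floor}, in each case we may assume that $W$ exceeds any fixed multiple of $L$.

\subsection{The term $D$ (Imperfect matches)}

Let $Y_i(z)=(1+\delta_i\xi_{iz})/2$, where $\xi_{iz}\in\{-1,1\}$ and the units are independent.
Under $\PP_0$, let $\xi_{it}=\xi_{ic}$ be a fair sign.
Then all effects are zero and $|Y_i(z)-Y_j(z)|\le(\delta_i+\delta_j)/2\le\rho(i,j)$ for $i\ne j$, so $Y\in\F$.

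Under $\PP_1$, let $\xi_{it}$ and $\xi_{ic}$ be independent fair signs.
The data have the same law under both priors.
Under the $\PP_1$-posterior, $n\ts$ is a sum of independent terms with variance $D/4$.
When $D\ge6400L$, Lemma~\ref{lem:spread} and~\eqref{eq:change} give $\PP_0(n|I|\le\sqrt{LD}/16)\le\sqrt\alpha$.
Hence $\ell\gtrsim\sqrt{LD}/n$.

We also prove the statement on unbiased estimators, which is a bound of the type of Godambe and Joshi (1965).
For small $\theta>0$, give $(\xi_{it},\xi_{ic})$ the values $(1,1)$ and $(-1,-1)$ with probability $1/2-\theta\delta_i$ each, and the value $(1,-1)$ with probability $2\theta\delta_i$.
The prior mean of $n\ts$ is then $2\theta D$.

The likelihood ratio to $\PP_0$ is $\Lambda=\prod_i(1\pm2\theta\delta_i\xi_i^{obs})$, with the plus sign for treated units.
Under $\PP_0$, each newly revealed sign is fair given the past, and every unit is eventually assigned.
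So $\EE_0\Lambda^2=\prod_i(1+4\theta^2\delta_i^2)$.
Unbiasedness gives $\EE_0[n\widehat\tau(\Lambda-1)]=2\theta D$.
By the Cauchy--Schwarz inequality,
\[
4\theta^2D^2\le\EE_0(n\widehat\tau)^2\,\{4\theta^2D+O(\theta^4)\}.
\]
Letting $\theta\to0$ gives $\EE_0\widehat\tau^2\ge D/n^2$.
Since $\ts=0$ under $\PP_0$, this is the required bound.

\subsection{The terms $Q$ and $H(u)$ (Variance estimation)}

For a proper subset $B$ of the units, let $g(B)$ be its $\eta$-distance from the remaining units.
Call $\{i,j\}$ \emph{isolated} if $\eta(i,j)<g(\{i,j\})$.
Each member of an isolated pair is the unique nearest neighbor of the other, so isolated pairs are disjoint.
Divide the units into \emph{cells}, which are the isolated pairs and the remaining single units.
Write $g_k$ for the value of $g$ at cell $k$.

If $j$ is an $\eta$-nearest neighbor of $i$, then $\gamma_i\le\eta(i,j)+g(\{i,j\})$.
The larger of these two summands is $g_k$ for the cell $k$ containing $i$, whether or not $\{i,j\}$ is isolated.
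So $\gamma_i\le2g_k$, and
\begin{equation}\label{eq:Hg}
H_g(u):=\sum_k\psi_u(g_k)\ge H(u)/32.
\end{equation}

Under $\PP_0$, let $Y_i(z)=(1+g_k\xi_{kz})/2$ for each $i$ in cell $k$, where all the $\xi_{kz}$ are independent fair signs.
For units $i$ and $j$ in different cells $k$ and $l$, we have $|Y_i(z)-Y_j(z)|\le(g_k+g_l)/2\le\eta(i,j)$.
Hence $Y\in\F$.

Call a cell \emph{split} if it contains both a treated and a control unit, and put
\[
U=\sum_{k\text{ not split}}g_k^2.
\]
In a cell that is not split, one sign is unobserved.
Thus
\begin{equation}\label{eq:U}
\var_0(n\ts\mid\text{data})\ge U/4.
\end{equation}
So a large $U$ makes estimation difficult.
The next lemma shows that a small $U$ leaves bad pairs undetected.

\begin{lemma}\label{lem:hide}
If $0\le u<\infty$ and $H_g(u)\ge32000L$, then
\[
\PP_0\Big(U\le u,\ n|I|\le\tfrac18\sqrt{LH_g(u)/20}\Big)\le\alpha^{0.3}.
\]
\end{lemma}

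\begin{proof}
Put $q_k=\psi_u(g_k)/(10g_k^2)\le1/10$, with $q_k=0$ if $g_k=0$.
Obtain $\PP_1$ from $\PP_0$ as follows.
Independently in each cell of size two, with probability $q_k$, reverse the sign in the treated potential outcome of its second unit.

On the event $U\le u$, we have $\sum_{k\text{ not split}}q_k\le L/10$.
For $u>0$ this follows from $q_k\le Lg_k^2/(10u)$, and for $u=0$ all these terms vanish.
For data generated by $\PP_0$, a cell contributes $1-q_k$ to the likelihood ratio if it has two treated units, and $1$ otherwise.
As $1-q_k\ge e^{-2q_k}$, the ratio is at least $e^{-L/5}=\alpha^{0.2}$.

The cells are independent under the $\PP_1$-posterior, and each has at most two unobserved entries.
In a split cell, the unobserved treated outcome differs from the observed one by $g_k$ with probability $q_k$.
Since $g_k\le1$, the posterior variance of $n\ts$ is at least
\[
\sum_{k\text{ split}}g_k^2q_k(1-q_k)\ge0.09\{H_g(u)-L\}\ge H_g(u)/20.
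\]
Lemma~\ref{lem:spread} and~\eqref{eq:change} now give the bound $\alpha/(\alpha^{0.2}\alpha^{0.5})$.
\end{proof}

\emph{The term $Q$.}
Let $u_*=\sqrt{LQ}$, which we may take to be a large multiple of $L$.
Since $\gamma_i\le1$, we then have $H(u_*)=LQ/u_*=u_*$, and so $H_g(u_*)\ge u_*/32$.
On $\{U\le u_*\}$, use Lemma~\ref{lem:hide}.
On $\{U>u_*\}$, use~\eqref{eq:U}, Lemma~\ref{lem:spread}, and~\eqref{eq:change} with $\PP_1=\PP_0$.
Together these give
\[
\PP_0\Big(n|I|\le\tfrac18\sqrt{Lu_*/640}\Big)\le\alpha^{0.3}+\alpha^{0.5}<0.82.
\]
Hence $\ell\gtrsim\sqrt{Lu_*}/n=L^{3/4}Q^{1/4}/n$.

\emph{The term $H(u)$.}
Suppose the mean squared error is at most $u/n^2<\infty$ on $\F$.
The Bayes risk is at least the mean posterior variance, so~\eqref{eq:U} gives $\EE_0U\le4u$.
Thus $\PP_0(U>16u)\le1/4$.
By~\eqref{eq:Hg}, $H_g(16u)\ge H(u)/512$.
Lemma~\ref{lem:hide}, applied at $16u$, shows that $n|I|\gtrsim\sqrt{LH(u)}$ with probability at least $3/4-\alpha^{0.3}>0.24$.
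This completes the lower bound in~\eqref{eq:main}.

\subsection{The upper bound and the corollary}

Let $C_1\ge1$ be the constant in the variance bound of Theorem~\ref{thm:upper}, and put $C_0=2C_1$.
Given $u\ge C_0D$, run the design with parameter $u'=\min\{u/C_0,u_*\}$, where $u_*=\sqrt{LQ}$.
Its mean squared error on $\F$ is at most $C_1(D+u')/n^2\le u/n^2$.
Since $H(u_*)\le u_*$ and $H(u/C_0)\le C_0H(u)$, we have $u'+H(u')\lesssim u_*+H(u)$.
Theorem~\ref{thm:upper} and $|I|\le2$ now give the upper bound in~\eqref{eq:main}.

In Corollary~\ref{cor:natural}, $D=n\sigma^2$ and $Q=2K_2h^4+(n-2K_2)\sigma^4$.
The second part of $Q$ can be dropped because $\sqrt{Ln\sigma^4}\le L+D$.
This proves the first statement.

The construction of $\PP_0$ and the proof of Lemma~\ref{lem:hide} apply to any division into cells of size at most two.
Take the natural pairs as cells, so that $g_k=h$.
If they are always split, then $U=0$, while $H_g(0)=nh^2/2$.
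Lemma~\ref{lem:hide} and~\eqref{eq:floor} give the second statement. \qed

\section{Proof of Theorem~\ref{thm:exact} (Exact constants)}\label{app:exact}

Write $f(x)=\kappa(\min\{x,x_*\})$ for $x\in(0,\infty]$.
The first and second derivatives of $\kappa$ have the signs of $12x^2+4\omega x-1$ and $3/4-\omega x+3x^2$, respectively.
The first vanishes at $x_*$, and the second is positive on $(0,x_*]$.
So $f$ is continuous, convex and nonincreasing.

\subsection{Upper bound}

Fix $0<x<\min\{b,x_*\}$ and choose $\lambda$ so that $\varepsilon=4x\sqrt{L/K}$.
Then $\phi\sim\varepsilon$, $\lambda\sim\sqrt{2\varepsilon}$ and $p\to1$.
By Theorem~\ref{thm:pairs}, the mean squared error on $\F$ is at most $\{\omega+x+o(1)\}L^{1/2}K^{-3/2}$, which eventually meets the constraint.
On $\F$ the last sum in~\eqref{eq:ap} vanishes, so the length is at most
\[
\{1+o(1)\}\frac{2\{L+K\varepsilon(\sigma^2+\varepsilon/4)\}}{K\sqrt{2\varepsilon}}=\{1+o(1)\}\,\kappa(x)\Big(\frac LK\Big)^{3/4}.
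\]
Now let $x$ increase to $\min\{b,x_*\}$ sufficiently slowly.

\subsection{Lower bound}

\emph{The priors.}
Choose integers $J\to\infty$ with $J\sigma\to0$, and put
\[
Y_i(z)=(1-J\sigma)B_i(z)+\sigma N_i(z),\qquad B_i(z)\in\{0,1\},\quad N_i(z)\in\{0,\dots,J\}.
\]
If $\sigma=0$, omit $N$ and all terms below that involve it.
Once $J\sigma<1/2$, an outcome determines both of its components.
The tables $B$ and $N$ are independent, and each is independent across pairs.

To generate $N$ in a pair, draw $W(t)$ and $W(c)$ independently and uniformly from $\{0,\dots,J-1\}$.
One member, chosen by a fair coin, has $N_i(z)=W(z)+1$ for both arms.
The other has $N_i(z)=W(z)$.

To generate $B$ under $\PP_q$, where $0\le q<1/2$, make the pair \emph{mismatched} with probability $q$.
In that case one member, chosen by a fair coin, has $(B_i(t),B_i(c))=(1,1)$, and the other has $(0,0)$.
Otherwise the two members share one value.
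The shared values $(0,0)$ and $(1,1)$ have unconditional probability $1/4$ each, and $(1,0)$ and $(0,1)$ have unconditional probability $1/4-q/2$ each.
The prior with $q=0$ is supported on $\F$.

\emph{Likelihood and posterior variance.}
Let $A$ be the number of pairs that are not split.
Consider data generated by $\PP_0$, and their posterior under $\PP_q$.
\begin{itemize}
\item In a split pair, the two observed values of $B$ are uniform on $\{0,1\}^2$ for every $q$.
If they differ, the pair is mismatched with posterior probability $2q$.
Its average effect in $B$ then has posterior variance $2q(1-2q)$.
\item A pair that is not split shows equal values of $B$, and contributes $1-q$ to the likelihood ratio.
The shared unobserved value equals the observed one with posterior probability $1/\{2(1-q)\}$.
Its posterior variance is thus at least $(1-2q)/4$.
\item If both observed values of $N$ in a split pair lie in $\{1,\dots,J-1\}$, the coin used to generate $N$ is still fair.
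The pair's average effect in $N$ then has posterior variance $1$.
\end{itemize}
So the likelihood ratio is $(1-q)^A$.
Let $m_1$ count the split pairs whose observed values of $B$ differ, and let $m_2$ count the pairs in the third item.
The posterior variance $v$ of $K\ts$ satisfies
\begin{equation}\label{eq:v}
v\ge(1-J\sigma)^2(1-2q)(2qm_1+A/4)+\sigma^2m_2.
\end{equation}

Under $\PP_0$, whatever the design, $m_1+A$ is at least the number of pairs with $B(t)\ne B(c)$, which is $\mathrm{Bin}(K,1/2)$.
Likewise, $m_2+A$ is at least the number of pairs with $W(t),W(c)\in\{1,\dots,J-2\}$, which is $\mathrm{Bin}(K,(1-2/J)^2)$.
Hence the event
\[
E=\big\{m_1+A\ge K/2-K^{2/3},\ \ m_2+A\ge(1-2/J)^2K-K^{2/3}\big\}
\]
has $\PP_0(E)\to1$.

Write $A=4x\sqrt{LK}$ and $|I|=s(L/K)^{3/4}$, so that $x$ and $s$ are functions of the data.
Take $q=y\sqrt{L/K}$ for a fixed $y\ge0$.
Since $q\to0$ and $\sigma\to0$, we have, uniformly on $E$,
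\begin{equation}\label{eq:scaled}
v\ge\{1-o(1)\}(x+y+\omega)\sqrt{LK},\qquad(1-q)^A=e^{-\{1+o(1)\}4xyL}.
\end{equation}
Taking expectations in~\eqref{eq:v} at $q=0$ also gives $\EE_0v\ge\{1-o(1)\}(\EE_0x+\omega)\sqrt{LK}$.
The constraint on mean squared error requires $\EE_0v\le(\omega+b)\sqrt{LK}$.
Therefore
\begin{equation}\label{eq:budget}
\EE_0x\le b+o(1).
\end{equation}

\emph{Short intervals are rare.}
We use Kolmogorov's lower exponential bound (Ledoux and Talagrand, 1991, Lemma 8.1).
Let $S$ be a sum of independent centered variables bounded by $2$, with variance $v$.
For each $\zeta>0$ there is a constant $C_\zeta$ such that
\[
\PP(S>r)\ge e^{-(1+\zeta)r^2/(2v)}\qquad\text{whenever }C_\zeta\sqrt v\le r\le v/C_\zeta.
\]
Apply this to both tails, with $\beta>0$ fixed, $L\to\infty$ and $v/L\to\infty$.
It shows that $S$ falls outside any interval of squared length at most $\{1+o(1)\}8\beta Lv$ with probability at least $e^{-\{\beta+o(1)\}L}$.

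Call a set $\mathcal N$ of values $(x,s)$ \emph{excluded} if there are constants $y\ge0$, $\beta>0$ and $\beta'\ge0$, with $\beta+\beta'<1$, such that $x+y$ is bounded away from zero on $\mathcal N$ and
\[
s^2\le8\beta(x+y+\omega),\qquad4xy\le\beta'\qquad\text{on }\mathcal N.
\]
For such a set, \eqref{eq:scaled}, Kolmogorov's bound and~\eqref{eq:change} give
\begin{equation}\label{eq:excluded}
\PP_0\big(E\cap\{(x,s)\in\mathcal N\}\big)\le e^{\{\beta+\beta'-1+o(1)\}L}\to0.
\end{equation}

By continuity, a point $(x,s)$ has an excluded neighborhood whenever
\[
s<F(x):=\sup_{y>0,\ 4xy<1}\sqrt{8(x+y+\omega)(1-4xy)}.
\]
We have $F(0)=\infty$.
Maximizing the quadratic in $y$ gives $F(x)=\kappa(x)$ when $0<4x(x+\omega)\le1$, and $F(x)=\sqrt{8(x+\omega)}$ for larger $x$.
The two expressions agree at the boundary, and the second is increasing.
So $F\ge f$.

Fix $\zeta>0$ and consider the set
\[
\mathcal B=\{(x,s):x\ge0,\ 0\le s\le f(x+\zeta)-\zeta\}.
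\]
Each of its points has $s<F(x)$.
The part with $x\le f(\zeta)^2$ is compact, and is therefore covered by finitely many excluded sets.
The part with $x>f(\zeta)^2$ is itself excluded, with $y=0$, $\beta=1/8$ and $\beta'=0$.
By~\eqref{eq:excluded}, $\PP_0\{(x,s)\in\mathcal B\}\to0$.

Since $f(x+\zeta)\le f(\zeta)$, Jensen's inequality and~\eqref{eq:budget} give
\[
\EE_0s\ge\EE_0f(x+\zeta)-\zeta-o(1)\ge f(b+\zeta)-\zeta-o(1).
\]
All error terms are uniform over strategies.
Letting $\zeta\to0$ yields $\liminf\,(K/L)^{3/4}\ell^*(u)\ge f(b)$, which matches the upper bound. \qed

\end{document}
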